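\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}[prop]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\dt}{\partial_t}
\newcommand{\veps}{\varepsilon}
\newcommand{\Norm}[1]{\lVert #1\rVert}

\title{Strong Convexity of the Solution Maps for Parabolic HJB Equations:\\
a Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
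\maketitle

\begin{abstract}
Consider a uniformly parabolic Hamilton--Jacobi--Bellman (HJB) equation whose
terminal condition is a linear combination of finitely many bounded uniformly
continuous functions, independent modulo constants. Chassagneux, Cr\'epey, Loeper
and Ruelland state that the value of the solution at a point is locally strongly
convex in the coefficients of the combination, provided the Hamiltonian is convex
and its Hessian is positive definite near the origin. An explicit solution shows
that this statement is false. We prove it, in every dimension, when the Hessian is
positive definite everywhere, and more generally under the non-degeneracy condition
that these authors propose as an alternative hypothesis. The proof applies the
maximum principle to first and second differences of solutions. It needs no
regularized problem, no probability and no unique continuation. Under the original
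hypotheses we recover strong convexity near the origin, and on every compact convex
set for put payoffs. The argument also covers cascades of equations.
\end{abstract}

\section{Introduction}

Fix $T>0$, integers $d,m\geq1$, and a bounded uniformly continuous map
$G:\R^d\to\R^m$. This note concerns the Cauchy problem
\begin{equation}\label{eq:hjb}
\left\{\begin{array}{l}
\dt\phi+H(t,x,\nabla\phi,\tfrac12\nabla^2\phi)=0\quad\text{on }[0,T)\times\R^d,\\[2pt]
\phi(T,\cdot)=f,
\end{array}\right.
\end{equation}
with $f=\lambda\cdot G$ and $\lambda\in\R^m$. Writing $\phi^f$ for the solution and
fixing $x_0\in\R^d$, we study the map
\[
\Phi_0:\R^m\to\R,\qquad \Phi_0(\lambda)=\phi^{\lambda\cdot G}(0,x_0).
\]

When a diffusion model is fitted to the prices $\pi\in\R^m$ of options with payoffs
$G$, duality leads to the maximization of $\lambda\cdot\pi-\Phi_0(\lambda)$. This
formulation, with gradients computed from linear equations, goes back to
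\cite{AFHS}; see \cite{GLW} for its optimal transport version. Regularity and
convexity of the dual function were used to obtain stability in \cite{Sam}, for
smoothed payoffs on a bounded domain. For smooth data on the torus, invertibility of
the dual Hessian is proved in \cite{BDKR}. The closest work is that of Chassagneux,
Cr\'epey, Loeper and Ruelland \cite{CCLR}, which treats non-smooth data on the whole
space and is applied to calibration in \cite{CCLR2}. Its main result, Theorem~5.1,
asserts that $\Phi_0$ is locally strongly convex under
Assumptions~\ref{as:H}--\ref{as:G} below. The second of these asks that $H$ be convex
in $z=(p,M)$, with a positive definite Hessian for $|z|<\Delta$.

Our aim is a simple proof of this result. \emph{It cannot be proved as stated,
because it is false}: in Proposition~\ref{prop:counter} all three assumptions hold
and $\Phi_0$ is affine on a half-line. We prove the following in its place.
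\begin{itemize}
\item The conclusion holds if $\Delta=\infty$, as in the example of
\cite[Section~2.2]{CCLR}. More generally, it holds under Assumption~4 of \cite{CCLR},
which gives the version of the theorem stated in a remark at the end of Section~5
there (Theorem~\ref{thm:main}).
\item Under the original assumptions, $\Phi_0$ is strongly convex near $0$. It is
locally strongly convex on all of $\R^m$ for put payoffs and for two wider classes of
data (Theorem~\ref{thm:local}).
\item The differentiability results of \cite{CCLR} for uniformly continuous data hold
as stated (Corollary~\ref{cor:C1} and Proposition~\ref{prop:cascade-C1}).
\end{itemize}

The argument of \cite{CCLR} differentiates a mollified problem twice by the inverse
function theorem and represents the Hessian by a Feynman--Kac formula. It then passes
to the limit in stochastic differential equations, and concludes by unique
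continuation and the support theorem. We keep from it the Evans--Krylov framework and
the quadratic form \eqref{eq:q}, but we never differentiate twice. A second difference
of solutions is an exact supersolution of a linear equation. Its source term involves
only first differences, which converge, and one barrier then bounds it from below.
That barrier is of the classical kind used to prove the strong maximum principle
\cite{Nir}, \cite[Chapter~II]{Lie}. Unique continuation appears only in the
supplementary Theorem~\ref{thm:local}(c), where the idea of using it is taken from
\cite{CCLR}.

Payoffs at several maturities lead to a cascade of problems of the form
\eqref{eq:hjb}. Second differences do not jump at the maturities, so the same proof
applies.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:setting} fixes the setting
and Section~\ref{sec:estimates} collects the estimates, whose short proofs are in
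Appendix~\ref{sec:app}. Section~\ref{sec:diff} treats differentiability.
Section~\ref{sec:cvx} contains the counterexample and the convexity theorems, and
Section~\ref{sec:cascade} deals with the cascade.

\section{Notation and Assumptions}\label{sec:setting}

\subsection{Notation}

Let $Q=[0,T)\times\R^d$ and $Q_\tau=[0,T-\tau]\times\R^d$ for $0<\tau<T$. Cylinders
are denoted by $Z_r(t,x)=[t,t+r^2]\times\overline B_r(x)$. H\"older norms
$\Norm{\cdot}_{\alpha;E}$ and $\Norm{\cdot}_{2+\alpha;E}$, and Lipschitz conditions in
$(t,x)$, refer to the parabolic distance $|t-s|^{1/2}\vee|x-y|$. The space $\BUC$ of
bounded uniformly continuous functions on $\R^d$ carries the uniform norm. We write
$\cC$ for the set of bounded continuous functions $u$ on $\overline Q$ such that
$\dt u$, $\nabla u$ and $\nabla^2u$ are continuous on $Q$.

Let $\mathcal S^d$ be the space of symmetric matrices. We give
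$\R^d\times\mathcal S^d$ its Euclidean structure and set
\[
Ju=(\nabla u,\tfrac12\nabla^2u).
\]
For a fixed $\kappa>0$, a pair $A=(b,a)\in\R^d\times\mathcal S^d$ is
\emph{admissible} if $|A|\leq\kappa^{-1}$ and $a\succeq\kappa I$. An operator
$Lu=\dt u+A(t,x)\cdot Ju$ is admissible if every $A(t,x)$ is.

A function $\Phi$ is \emph{strongly convex} on a convex set if $\Phi-c|\cdot|^2$ is
convex there for some $c>0$. It is \emph{locally strongly convex} if this holds on
every compact convex set. Convexity along a segment is a local property, so by a
finite covering it suffices to check this on some ball around each point.

\subsection{Assumptions on the operator and the data}

The following are Assumptions 1--3 of \cite{CCLR}. We write $z=(p,M)$ and
$\Hess H=D^2_zH$, and often omit the variables $(t,x)$.

\begin{assumption}\label{as:H}
The operator $H(t,x,z)$ belongs to Krylov's class of boundedly non-homogeneous
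operators \cite{Kry}, \cite[Definition~2.2]{CCLR}, and is twice differentiable in $z$.
The function $H(\cdot,\cdot,0)$ is bounded, $D_zH(\cdot,\cdot,0)$ is Lipschitz, and
$\Hess H$ is bounded and Lipschitz in $(t,x,z)$.
\end{assumption}

Only three facts about Krylov's class are used. First, $D_zH$ is admissible for some
$\kappa$, which we now fix. Second, Proposition~\ref{prop:krylov} below holds. Third,
the class contains every countable supremum of affine functions $A_n\cdot z-c_n$ with
$A_n$ admissible and $(c_n)$ bounded. Integrating $\Hess H$ from $0$ to $z$ shows that
$D_zH$ is Lipschitz on $Q\times\{|z|\leq R\}$ for each $R$.
Assumption~\ref{as:H} is in force throughout.

\begin{assumption}\label{as:cvx}
$H$ is convex in $z$, and there is $\Delta\in(0,\infty]$ such that
$\Hess H(t,x,z)\succ0$ whenever $|z|<\Delta$.
\end{assumption}

\begin{assumption}\label{as:G}
For every $\mu\neq0$, the function $\mu\cdot G$ is not constant.
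\end{assumption}

\section{A priori estimates and barriers}\label{sec:estimates}

We quote two classical results. The first defines the solution map; see
\cite[Theorems~5.3, 5.5 and 5.6]{Kry}.

\begin{prop}[Krylov]\label{prop:krylov}
For $f\in\BUC$, problem \eqref{eq:hjb} has a solution $\phi^f\in\cC$. Given $\tau$ and
$R$, there are $\alpha\in(0,1)$ and $N$ such that
$\Norm{\phi^f}_{2+\alpha;Q_\tau}\leq N$ whenever $\Norm f_\infty\leq R$. For $f=0$,
the solution $\phi^0$ lies in $C^{2+\alpha}(\overline Q)$ for some $\alpha\in(0,1)$.
\end{prop}

The second is the interior Schauder estimate \cite[Theorem~4.9]{Lie}. If $L$ is
admissible and $u\in C^{2+\alpha}(Z_{2r})$, then
\begin{equation}\label{eq:schauder}
\Norm u_{2+\alpha;Z_r}\leq C\bigl(\Norm u_{\infty;Z_{2r}}+\Norm{Lu}_{\alpha;Z_{2r}}\bigr),
\end{equation}
where $C$ depends only on $d,\kappa,\alpha,r$ and a bound for
$\Norm A_{\alpha;Z_{2r}}$. We also use interpolation: on a slab or a cylinder, if a
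sequence is bounded in $C^{2+\alpha}$ and converges uniformly, then its derivatives
$\dt,\nabla,\nabla^2$ converge uniformly.

The remaining statements are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $L$ be admissible, $u\in\cC$, $0\leq s<s'\leq T$, and $\Omega\subset\R^d$ open. If
$Lu\leq0$ on $[s,s')\times\Omega$, and $u\geq0$ on $\{s'\}\times\Omega$ and on
$[s,s']\times\partial\Omega$, then $u\geq0$ on $[s,s']\times\Omega$. Consequently,
every $u\in\cC$ satisfies
\begin{equation}\label{eq:max}
\Norm{u(s,\cdot)}_\infty\leq\Norm{u(s',\cdot)}_\infty+(s'-s)\Norm{Lu}_{\infty;[s,s')\times\R^d}.
\end{equation}
\end{lemma}

\begin{prop}[Stability]\label{prop:stab}
Let $f,f'\in\BUC$ have norm at most $R$. Then $u=\phi^{f'}-\phi^f$ solves
\[
\dt u+A^{f,f'}\cdot Ju=0,\qquad A^{f,f'}=\int_0^1D_zH(J\phi^f+sJu)\,ds,
\]
and $A^{f,f'}$ is admissible. Moreover, with $\alpha$ and $C$ depending on $\tau$ and
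$R$ but not on $f,f'$,
\[
\Norm u_\infty\leq\Norm{f'-f}_\infty,\qquad
\Norm u_{2+\alpha;Q_\tau}\leq C\Norm{f'-f}_\infty .
\]
In particular, the solution of \eqref{eq:hjb} is unique in $\cC$.
\end{prop}

In the next two lemmas the constants do not depend on the admissible operator $L$.

\begin{lemma}[Terminal layer]\label{lem:layer}
For $g\in\BUC$ and $\veps>0$, there is $C_\veps$ such that every $u\in\cC$ with $Lu=0$
satisfies
\[
\Norm{u(t,\cdot)-g}_\infty\leq\Norm{u(T,\cdot)-g}_\infty+\veps+C_\veps(T-t).
\]
\end{lemma}

\begin{lemma}[Positivity]\label{lem:pos}
For each cylinder $Z\subset(0,T)\times\R^d$, there is $c>0$ such that $w(0,x_0)\geq c$
for every $w\in\cC$ with $w(T,\cdot)=0$ and $Lw\leq-\mathbf 1_Z$ on $Q$.
\end{lemma}

\section{Differentiability of the solution map}\label{sec:diff}

For $f\in\BUC$, let $L^f=\dt+A^f\cdot J$, with $A^f=D_zH(J\phi^f)$, be the linearized
operator. We show that difference quotients converge even when the base point and the
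direction move. The same argument constructs the solution of the linearized problem.

\begin{prop}\label{prop:diff}
For $f,g\in\BUC$, there is a unique $\psi=\psi^{f,g}\in\cC$ with $L^f\psi=0$ and
$\psi(T,\cdot)=g$. If $f_n\to f$ and $g_n\to g$ in $\BUC$, and $0\neq h_n\to0$, then
\[
u_n=\frac{\phi^{f_n+h_ng_n}-\phi^{f_n}}{h_n}
\]
converges to $\psi$ uniformly on $\overline Q$, and $Ju_n\to J\psi$ uniformly on each
$Q_\tau$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:stab}, $u_n$ solves the admissible equation with coefficients
$A_n=A^{f_n,f_n+h_ng_n}$ and terminal value $g_n$, and $(u_n)$ is bounded in
$C^{2+\alpha}(Q_\tau)$. By the same proposition, $J\phi^{f_n}\to J\phi^f$ uniformly on
$Q_\tau$. Since $\Hess H$ is bounded, $A_n\to A^f$ uniformly on $Q_\tau$, and so
\begin{equation}\label{eq:almost}
L^fu_n=(A^f-A_n)\cdot Ju_n\longrightarrow0\quad\text{uniformly on }Q_\tau .
\end{equation}
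Estimate $u_n-u_k$ by Lemma~\ref{lem:layer} for $t\geq T-\tau$, and then by
\eqref{eq:max} and \eqref{eq:almost} for $t\leq T-\tau$. This gives
\[
\limsup_{n,k\to\infty}\Norm{u_n-u_k}_{\infty;\overline Q}\leq2\veps+2C_\veps\tau .
\]
Letting $\tau\to0$ and then $\veps\to0$, we see that $u_n$ converges uniformly to some
$\psi$, with $\psi(T,\cdot)=g$. By interpolation, $\dt u_n$ and $Ju_n$ converge
uniformly on each $Q_\tau$. Hence $\psi\in\cC$, and $L^f\psi=0$ by \eqref{eq:almost}.
Uniqueness follows from \eqref{eq:max}, and shows that $\psi^{f,g}$ is linear in $g$.
\end{proof}

\begin{corol}\label{cor:C1}
The map $\lambda\mapsto\phi^{\lambda\cdot G}$ is of class $C^1$ from $\R^m$ to
$C_b(\overline Q)$, with partial derivatives $\psi^{\lambda\cdot G,G_i}$.
\end{corol}

\begin{proof}
Taking $f_n$ and $g_n$ independent of $n$ gives the partial derivatives. For their
continuity, let $\lambda_n\to\lambda$. Choose $h_n\to0$ so that the difference
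quotient at $\lambda_n$ in the $i$-th direction is within $1/n$ of
$\psi^{\lambda_n\cdot G,G_i}$. By Proposition~\ref{prop:diff}, these quotients tend to
$\psi^{\lambda\cdot G,G_i}$.
\end{proof}

\section{Convexity of the solution map}\label{sec:cvx}

\subsection{A counterexample}

\begin{prop}\label{prop:counter}
For all $d$, $T$ and $x_0$, there are $H$ and $G$, with $m=1$, which satisfy
Assumptions~\ref{as:H}--\ref{as:G} and for which $\Phi_0$ is affine on
$[e^{2T},\infty)$.
\end{prop}

\begin{proof}
Let $e\in\R^d$ be a unit vector, and set
\[
\rho(r)=\begin{cases}\frac34r^2-\frac18r^4,&0\leq r\leq1,\\[2pt]
r-\frac38,&r\geq1,\end{cases}
\qquad
H(p,M)=4\tr M+\rho\Bigl(\sqrt{|p|^2+4|M|^2}\Bigr),
\qquad G(x)=\sin(e\cdot x).
\]
Assumption~\ref{as:G} is clear. The function $F(y)=\rho(|y|)$ is of class $C^2$, with
$|DF|\leq1$ and
\[
D^2F(y)=\begin{cases}\bigl(\frac32-\frac12|y|^2\bigr)I-y\otimes y,&|y|\leq1,\\[2pt]
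|y|^{-1}I-|y|^{-3}\,y\otimes y,&|y|\geq1.\end{cases}
\]
The two formulas agree for $|y|=1$. So $D^2F$ is bounded, Lipschitz and positive
semidefinite, and it is positive definite for $|y|<1$. As $H(p,M)=4\tr M+F(p,2M)$,
Assumption~\ref{as:cvx} holds with $\Delta=\frac12$. Moreover $H(0)=0$, $|D_pH|\leq1$
and $2I\preceq D_MH\preceq6I$. Being convex, $H$ is the supremum of its tangent planes
at a countable dense set of points. Their constant terms have the form
$\rho(r)-r\rho'(r)\in[-\frac38,0]$. Hence Assumption~\ref{as:H} holds too.

Put $\ell(t)=\lambda e^{-2(T-t)}$ and
\[
\phi(t,x)=\ell(t)\sin(e\cdot x)+\int_0^{T-t}\rho\bigl(|\lambda|e^{-2s}\bigr)\,ds .
\]
For $(p,M)=J\phi$ we have $p=\ell\cos(e\cdot x)\,e$ and
$2M=-\ell\sin(e\cdot x)\,e\otimes e$, so that $|p|^2+4|M|^2=\ell^2$. Therefore
\[
H(J\phi)=-2\ell\sin(e\cdot x)+\rho(|\ell|)=-\dt\phi ,
\]
and $\phi=\phi^{\lambda G}$ by uniqueness. If $\lambda\geq e^{2T}$, the argument of
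$\rho$ in the integral is at least $1$, and
\[
\Phi_0(\lambda)=\lambda\Bigl(e^{-2T}\sin(e\cdot x_0)+\frac{1-e^{-2T}}2\Bigr)-\frac{3T}8 .\qedhere
\]
\end{proof}

\begin{remark}
The error in \cite{CCLR} is in Step~2(b) of the proof of Theorem~5.1, which claims
that $|J\phi|<\Delta$ on some cylinder. In the example,
$|J\phi|\geq\frac12|\lambda|e^{-2T}$ everywhere. That step deduces the smallness of
$\partial_{xx}\phi$ from that of $\partial_x\phi$, using an interior estimate with a
fixed constant on a shrinking cylinder. On a cylinder of radius $r$, however, the
estimate controls only $r\,|\partial_{xx}\phi|$.
\end{remark}

\subsection{Local strong convexity}

For $f,g\in\BUC$, define a continuous function on $Q$ by
\begin{equation}\label{eq:q}
q^{f,g}=\Hess H(J\phi^f)\bigl[J\psi^{f,g},J\psi^{f,g}\bigr].
\end{equation}
It is nonnegative when $H$ is convex in $z$. For such $H$, Assumption~4 of
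\cite{CCLR} says that the following condition holds at every $\nu\in\R^m$:
\begin{equation}\label{eq:ND}
q^{\nu\cdot G,\,\mu\cdot G}\not\equiv0\qquad\text{for every }\mu\neq0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $H$ satisfy Assumption~\ref{as:H} and be convex in $z$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:ND} holds at $\nu$, then $\Phi_0$ is strongly convex on a ball
around $\nu$. If it holds at every $\nu$, then $\Phi_0$ is locally strongly convex.
\item If $\Hess H\succ0$ everywhere and Assumption~\ref{as:G} holds, then
\eqref{eq:ND} holds at every $\nu$, so $\Phi_0$ is locally strongly convex.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that, for each $n$, the continuous function
$\Phi_0-\frac1{2n}|\cdot|^2$ is not convex on $B_{1/n}(\nu)$. It is then not midpoint
convex there. So there are $\lambda_n\to\nu$, $0<h_n\to0$ and unit vectors $\mu_n$ such
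that
\[
\phi_n=\phi^{\lambda_n\cdot G},\qquad
\phi_n^\pm=\phi^{(\lambda_n\pm h_n\mu_n)\cdot G},\qquad
w_n=\frac{\phi_n^++\phi_n^--2\phi_n}{h_n^2}
\]
satisfy $w_n(0,x_0)<1/n$. We may assume that $\mu_n\to\mu$.

Clearly $w_n(T,\cdot)=0$. Let $u_n^\pm=(\phi_n^\pm-\phi_n)/h_n$. In the equations for
$\phi_n^\pm$, expand $H$ around $J\phi_n$ by Taylor's formula. Adding them and
subtracting twice the equation for $\phi_n$ gives
\begin{equation}\label{eq:key}
-L^{\lambda_n\cdot G}w_n=q_n:=\sum_\pm\int_0^1(1-s)
\Hess H\bigl(J\phi_n+sh_nJu_n^\pm\bigr)\bigl[Ju_n^\pm,Ju_n^\pm\bigr]\,ds\geq0 .
\end{equation}
By Propositions~\ref{prop:stab} and~\ref{prop:diff}, $J\phi_n\to J\phi^{\nu\cdot G}$
and $Ju_n^\pm\to\pm J\psi^{\nu\cdot G,\mu\cdot G}$ uniformly on each $Q_\tau$. Hence
$q_n\to q^{\nu\cdot G,\mu\cdot G}$ uniformly on each $Q_\tau$. By \eqref{eq:ND}, there
are a cylinder $Z\subset(0,T)\times\R^d$ and $\delta>0$ such that
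$q_n\geq\delta\mathbf 1_Z$ for all large $n$. Lemma~\ref{lem:pos} now gives
$w_n(0,x_0)\geq c\delta$, a contradiction.

(ii) If $q^{f,g}\equiv0$, then $J\psi^{f,g}\equiv0$, so $\psi^{f,g}(t,\cdot)$ is
constant for each $t<T$. Letting $t\to T$ shows that $g$ is constant. For
$g=\mu\cdot G$ this forces $\mu=0$.
\end{proof}

\subsection{Hamiltonians that are non-degenerate only near the origin}

This subsection is not needed for Theorem~\ref{thm:main}. It shows what remains true
for finite $\Delta$, by checking \eqref{eq:ND}. The counterexample relies on data that
oscillate throughout $\R^d$, and the following notions exclude such behaviour.

A function $f$ is \emph{flat along} a sequence $(y_n)$ if $\osc_{B_R(y_n)}f\to0$ for
every $R$. A function $g$ on $\R$ has a \emph{signed tail} if it has a limit $\ell$ at
$+\infty$ and there is $k$ such that $g(k)\neq\ell$ and $g-\ell$ does not change sign
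on $[k,\infty)$. For the put payoffs $G_i(x)=(K_i-e^x)^+$ with distinct positive
strikes, every $\mu\cdot G$ with $\mu\neq0$ has a signed tail. Indeed, one can take
$k$ slightly below $\log K_j$, where $K_j$ is the largest strike with $\mu_j\neq0$.

\begin{theorem}\label{thm:local}
Let Assumptions~\ref{as:H}--\ref{as:G} hold.
\begin{enumerate}[label=(\alph*)]
\item $\Phi_0$ is strongly convex on a ball around $0$.
\item If $d=1$ and every $\mu\cdot G$ with $\mu\neq0$ has a signed tail, then $\Phi_0$
is locally strongly convex.
\item If the components of $G$ are flat along a common sequence, and $\nabla_xH$
exists and is H\"older continuous on bounded sets, then $\Phi_0$ is locally strongly
convex.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:main}(i), it is enough to prove the next lemma. Case (b)
uses the strong maximum principle \cite{Nir}: if a solution of an admissible equation
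on $(s,s')\times\Omega$, with $\Omega$ open and connected, attains its infimum at
$(t,x)$, then it is constant on $\{t\}\times\Omega$. Case (c) uses unique continuation
in space: if $u\in\cC$ solves an admissible equation whose matrix $a$ is locally
Lipschitz on $Q$, and $u(t,\cdot)$ vanishes on a ball for some $t<T$, then
$u(t,\cdot)\equiv0$. This is the two-sphere one-cylinder inequality
\cite[Theorem~2]{EFV}, applied along a chain of small balls.

\begin{lemma}\label{lem:ND}
Let Assumption~\ref{as:cvx} hold, and let $f,g\in\BUC$ with $g$ not constant. Then
$q^{f,g}\not\equiv0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $f=0$;
\item $d=1$, $f$ has a limit at $+\infty$, and $g$ has a signed tail;
\item $f$ is flat along some sequence, and $H$ is as in Theorem~\ref{thm:local}(c).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q^{f,g}\equiv0$, and write $\psi=\psi^{f,g}$. Then $\nabla\psi=0$
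wherever $|J\phi^f|<\Delta$. We may take $\Delta$ finite. Since
$\phi^0\in C^{2+\alpha}(\overline Q)$ vanishes at time $T$, there is $t_*<T$ such that
$|J\phi^0|\leq\Delta/2$ for $t\geq t_*$.

(a) Here $\psi(t,\cdot)$ is constant for $t\in[t_*,T)$. So $g$ is constant, a
contradiction.

For the other cases, suppose that $f$ is flat along $(y_n)$, and let
$u=\phi^f-\phi^0$. By Proposition~\ref{prop:stab}, Lemma~\ref{lem:far} in the
appendix, and interpolation, $\sup_{B_1(y_n)}|Ju(t,\cdot)|\to0$ for each $t<T$.
Therefore
\begin{equation}\label{eq:flat}
\text{for each }t\in[t_*,T),\quad\psi(t,\cdot)\text{ is constant on }B_1(y_n)
\text{ for all large }n .
\end{equation}

(b) Both $f$ and $g$ are flat along every sequence tending to $+\infty$. By
\eqref{eq:flat}, $\psi(t,\cdot)$ is constant on a right half-line for each
$t\in[t_*,T)$. By Lemma~\ref{lem:far}, the constant is the limit $\ell$ of $g$.
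Changing the sign of $g$ if necessary, we have $g(k)>\ell$ and $g\geq\ell$ on
$[k,\infty)$. Increase $t_*$ so that $\psi(t,k)>\ell$ for $t\in[t_*,T]$.
Lemma~\ref{lem:max} gives $\psi\geq\ell$ on $[t_*,T]\times[k,\infty)$. For
$t\in(t_*,T)$, the value $\ell$ is attained at some $(t,x)$ with $x>k$. The strong
maximum principle yields $\psi(t,\cdot)=\ell$ on $(k,\infty)$, which contradicts
$\psi(t,k)>\ell$.

(c) Write $\phi=\phi^f$. For a unit vector $e$ and $0<h\leq1$, the quotient
$v=(\phi(t,x+he)-\phi(t,x))/h$ solves
\[
\dt v+\int_0^1D_zH(t,x+he,J\phi+shJv)\,ds\cdot Jv
=-\int_0^1e\cdot\nabla_xH(t,x+she,J\phi)\,ds .
\]
On each compact subset of $Q$, the function $v$ is bounded, and the coefficients and
the right side are bounded in some $C^\beta$, uniformly in $h$. By
\eqref{eq:schauder}, $\nabla\phi$ is locally of class $C^{2+\beta}$. Hence $J\phi$,
and with it $A^f$, is locally Lipschitz on $Q$. By \eqref{eq:flat} and unique
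continuation, $\psi(t,\cdot)$ is constant on $\R^d$ for $t\in[t_*,T)$. So $g$ is
constant, a contradiction.
\end{proof}

\begin{remark}
Case (b) extends to the smooth log-martingale Hamiltonians considered in
\cite[Section~5.2]{CCLR}. These have the form $H=h(M-p/2)$, with $h$ convex and
$h''(0)>0$, and they violate Assumption~\ref{as:cvx}. For them, the argument leading
to \eqref{eq:flat} gives $\partial_{xx}\psi=\partial_x\psi$ on a right half-line. As
$\psi(t,\cdot)$ is bounded, it is again constant there, and the proof continues
unchanged.
\end{remark}

\section{Extension to several maturities}\label{sec:cascade}

Let $0=\tau_0<\dots<\tau_P=T$, and attach to each $\tau_k$, $k\geq1$, a bounded
uniformly continuous map $G^k:\R^d\to\R^m$. For
$\lambda=(\lambda^1,\dots,\lambda^P)\in\R^{Pm}$, set $\phi_{P+1}^\lambda=0$, and let
$\phi_k^\lambda$ solve the HJB equation on the slab $[\tau_{k-1},\tau_k]\times\R^d$
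with terminal value
\[
f_k^\lambda=\phi_{k+1}^\lambda(\tau_k,\cdot)+\lambda^k\cdot G^k .
\]
By Proposition~\ref{prop:krylov}, each $f_k^\lambda$ belongs to $\BUC$, so the
preceding results apply on every slab. We now put
$\Phi_0(\lambda)=\phi_1^\lambda(0,x_0)$. The value $\phi_k^\lambda(\tau_{k-1},x_0)$ is
the same object for a shorter cascade.

\begin{prop}\label{prop:cascade-C1}
Each map $\lambda\mapsto\phi_k^\lambda$ is of class $C^1$ for the uniform norm. Its
derivative at $\nu$ in the direction $\mu$ is
\[
\psi_k=\psi^{f_k^\nu,\,g_k},\qquad\text{where}\quad
g_k=\psi_{k+1}(\tau_k,\cdot)+\mu^k\cdot G^k\quad\text{and}\quad\psi_{P+1}=0 .
\]
\end{prop}

\begin{proof}
Let $\lambda_n\to\nu$, $\mu_n\to\mu$ and $0\neq h_n\to0$. By
Proposition~\ref{prop:stab}, $f_k^{\lambda_n}\to f_k^\nu$ for every $k$. Suppose that
$(\phi_{k+1}^{\lambda_n+h_n\mu_n}-\phi_{k+1}^{\lambda_n})/h_n\to\psi_{k+1}$ uniformly,
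which is trivial for $k=P$. Then the corresponding quotients of $f_k$ tend to $g_k$ in
$\BUC$. Hence the conclusions of Proposition~\ref{prop:diff} hold for the quotients of
$\phi_k$, with limit $\psi_k$. By backward induction they hold on every slab, and we
finish as in Corollary~\ref{cor:C1}.
\end{proof}

For $P=1$, Proposition~\ref{prop:counter} also refutes the cascade statement
\cite[Proposition~6.3]{CCLR}. Here is a corrected form.

\begin{prop}
Let Assumptions~\ref{as:H} and~\ref{as:cvx} hold, and let each $G^k$ satisfy
Assumption~\ref{as:G}. Then $\Phi_0$ is locally strongly convex on $\R^{Pm}$ in each of
the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\Delta=\infty$;
\item $d=1$, $H(t,x,0)$ does not depend on $x$, and each $G^k$ is as in
Theorem~\ref{thm:local}(b).
\end{enumerate}
\end{prop}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}(i). The jumps $\lambda^k\cdot G^k$ are
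linear in $\lambda$, so they cancel in the second difference. Thus $w_n$ is continuous
on $\overline Q$, vanishes at time $T$, and satisfies \eqref{eq:key} on each slab.
Lemma~\ref{lem:pos} remains valid for such functions, because the maximum principle in
its proof can be applied one slab at a time. On the $k$-th slab,
$q_n\to q^{f_k^\nu,g_k}$ locally uniformly, by the preceding proof. So it suffices to
show that this limit is not identically zero for some $k$.

Take the largest $k$ with $\mu^k\neq0$. Then $\psi_{k+1}=0$, and $g_k=\mu^k\cdot G^k$
is not constant. In case (i), we conclude as in Theorem~\ref{thm:main}(ii). In case
(ii), the solution with zero terminal value on any slab does not depend on $x$. By
Proposition~\ref{prop:stab}, Lemma~\ref{lem:far} and backward induction, every
$f_j^\nu$ therefore has a limit at $+\infty$. Lemma~\ref{lem:ND}(b) then applies on the
$k$-th slab.
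\end{proof}

\appendix
\section{Proofs of Section~\ref{sec:estimates}}\label{sec:app}

For $y\in\R^d$, let $V_y(t,x)=e^{K(T-t)}(1+|x-y|^2)$. We fix $K=K(d,\kappa)$ so large
that $LV_y<0$ for every admissible $L$.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\veps>0$. If $u+\veps V_0$ took a negative value on $[s,s']\times\overline\Omega$,
it would have a negative minimum at a point of $[s,s')\times\Omega$. At that point
$L(u+\veps V_0)\geq0$, which is impossible. Now let $\veps\to0$. For \eqref{eq:max},
apply this with $\Omega=\R^d$ to
$\Norm{u(s',\cdot)}_\infty+(s'-t)\Norm{Lu}_{\infty;[s,s')\times\R^d}\pm u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Subtracting the two equations gives the linear equation for $u$, and \eqref{eq:max}
gives the first bound. By Proposition~\ref{prop:krylov} and the Lipschitz property of
$D_zH$, the norm $\Norm{A^{f,f'}}_{\alpha;Q_{\tau/2}}$ is bounded independently of
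$f,f'$. The second bound follows from \eqref{eq:schauder}, applied on the cylinders
$Z_r(t,x)$ with $(t,x)\in Q_\tau$ and $4r^2=\tau/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Choose $\tilde g\in C_b^2(\R^d)$ with $\Norm{\tilde g-g}_\infty\leq\veps/2$. Apply
\eqref{eq:max} to $u-\tilde g$, noting that
$|L\tilde g|\leq C_\veps:=\kappa^{-1}\Norm{J\tilde g}_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Write $Z=Z_r(t_1,x_1)$. Choose a smooth path $\gamma$ with $\gamma(0)=x_0$ and
$\gamma=x_1$ on $[t_1,T]$, and set $\eta(t,x)=r^2-|x-\gamma(t)|^2$. Where $\eta>0$, we
have $L\eta\geq-C_1$ and $a\nabla\eta\cdot\nabla\eta\geq4\kappa(r^2-\eta)$, with
$C_1>0$ independent of $L$. With $C_2=3C_1+12\kappa$, it follows that on this set
\[
e^{-\theta t}L(e^{\theta t}\eta^3)
=\theta\eta^3+3\eta^2L\eta+3\eta\,a\nabla\eta\cdot\nabla\eta
\geq\eta\bigl(\theta\eta^2-C_2\eta+12\kappa r^2\bigr).
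\]
The right side is nonnegative for $\theta=C_2^2/(48\kappa r^2)$. Let $\chi(t)\geq0$ be
smooth, equal to $1$ for $t\leq t_1$ and to $0$ for $t\geq t_1+r^2$. Then
$\zeta=\chi\,e^{\theta t}(\eta^+)^3$ belongs to $\cC$, vanishes at time $T$, and
satisfies
\[
L\zeta\geq\chi'e^{\theta t}(\eta^+)^3\geq-C_3\mathbf 1_Z ,
\]
with $C_3>0$ independent of $L$. Lemma~\ref{lem:max} gives $C_3w\geq\zeta$, and so
$w(0,x_0)\geq r^6/C_3$.
\end{proof}

The last lemma is used only when $\Delta$ is finite.

\begin{lemma}\label{lem:far}
Let $L$ be admissible and let $u\in\cC$ satisfy $Lu=0$. If $u(T,\cdot)$ is flat along
$(y_n)$, then
\[
\sup_{[0,T]\times B_1(y_n)}|u-u(T,y_n)|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:max} uses $u$ only on $[s,s']\times\overline\Omega$, where
$V_{y_n}$ is bounded if $\Omega=B_R(y_n)$. Applying it with this $\Omega$ gives
\[
|u-u(T,y_n)|\leq\osc_{B_R(y_n)}u(T,\cdot)+2\Norm u_\infty R^{-2}V_{y_n}
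\quad\text{on }[0,T]\times B_R(y_n).
\]
Restrict this to $B_1(y_n)$, let $n\to\infty$, and then let $R\to\infty$.
\end{proof}

\end{document}
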